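\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{assumption}{Assumption}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Fixed energy solutions without homogeneity]{Fixed energy solutions of an indefinite Lagrangian with affine Noether charge: existence and non-existence without homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solutions that join a point to a flow line of an infinitesimal symmetry of an indefinite Lagrangian. Caponio, Corona, Giamb\`o and Piccione characterized those with prescribed energy and parameter interval, and proved existence and multiplicity when the Lagrangian is homogeneous of degree two. We show that homogeneity cannot be removed from this statement: there may be no solution at all, even for the Lorentz force equation. We also show that it can be removed if one prescribes the action instead of the energy, or leaves the interval free. In both cases we obtain a variational principle of Fermat type, with existence and multiplicity under pseudocoercivity alone and for an affine Noether charge.
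\end{abstract}

\maketitle

\section{Introduction}

To prescribe the energy of a connecting solution of an autonomous Lagrangian system, one has to release some other datum. One may release the parameter interval, as in the free-time action functional of Ma\~n\'e \cite{Ma}. Or one may keep the interval and let the final point slide along a curve $\gamma$. For causal geodesics of a spacetime the second choice leads to Fermat's principle, in which the solutions are the critical points of the arrival time at $\gamma$; see the survey \cite{CJ}. In stationary spacetimes this principle gives existence and multiplicity of light rays and timelike geodesics \cite{FGM,Ca,CJM}.

Building on \cite{GP,CC}, Caponio, Corona, Giamb\`o and Piccione \cite{CCGP} took up the second approach for an indefinite $C^1$ Lagrangian $L$ with an infinitesimal symmetry, $\gamma$ being one of its flow lines. Their main result \cite[Theorem 5.1]{CCGP} characterizes the solutions on $[0,1]$ from a point $p$ to $\gamma$ with energy $\kappa\le-\sup_xL(x,0)$. It does so by an equation for the differential of an arrival time, whose right-hand side vanishes when $L$ is positively homogeneous of degree two. In that case, and under a compactness condition called pseudocoercivity, they prove that a solution exists, and that there are infinitely many if the manifold is not contractible \cite[Theorem 6.9]{CCGP}. The natural question is whether these conclusions hold for every Lagrangian covered by their main theorem.

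We prove that they do not. Theorem~\ref{gap} gives a smooth pseudocoercive Lagrangian with linear Noether charge, arbitrarily close to a stationary Lorentzian metric on $\mathbb S^2\times\R$, for which no solution on $[0,1]$ has energy in a whole interval around $0$. Theorem~\ref{lorentz} gives, for each $\kappa\le0$, a four-dimensional counterexample made of a Lorentzian metric and a magnetic potential.

We also prove two positive results which need neither homogeneity nor linearity of the Noether charge. First, for a homogeneous Lagrangian energy and action coincide, and it is the action that can be prescribed in general. This gives a Fermat principle (Theorem~\ref{fermatA}) and an existence and multiplicity result (Theorem~\ref{exA}). The latter contains \cite[Theorem 6.9]{CCGP} and extends its multiplicity part to all $\kappa\in\R$. It also shows that any energy is attained up to an error $\sup|E-L|$, where $E$ is the energy function; by Theorem~\ref{gap} this is optimal up to a constant factor. Second, if the interval is left free, then every energy $\kappa\in\R$ is attained exactly (Theorems~\ref{fermatE} and~\ref{exE}).

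The variational principles rest on two classical devices, Routh reduction and the Maupertuis principle; see \cite{Me}, and \cite{Pe} for their optical counterpart. For the Lorentz force equation, solutions with free interval and prescribed charge were obtained in \cite[Theorem 5.13]{CGM} when the reduced problem is described by a Randers metric. We need no such metric, because pseudocoercivity provides a barrier for the length of the interval. Non-existence results of a different kind, with both end points fixed, appear in \cite{MS,As}. In our examples the unperturbed solutions form circles, and the perturbation produces on each circle a one-form without zeros.

\section{Notations and assumptions}

Let $M$ be a smooth connected manifold of dimension at least two, with an auxiliary Riemannian norm $|\cdot|$. The energy of $L\colon TM\to\R$ is $E(x,v)=\partial_vL(x,v)[v]-L(x,v)$.

\begin{assumption}\label{a1}
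$L$ is of class $C^1$ and is invariant under the flow $\psi$ of a complete $C^3$ vector field $K$. Its Noether charge has the form
\[
N(x,v):=\partial_vL(x,v)[K]=Q(v)+d(x),\qquad Q(K)=-1,
\]
where the one-form $Q$ and the function $d$ are of class $C^1$.
\end{assumption}

\begin{assumption}\label{a2}
There are positive continuous functions $C,\lambda$ on $M$ such that $L^+=L+Q^2$ satisfies, with $\partial_x$ taken in local coordinates,
\begin{gather}
L^+,\ |\partial_xL^+|\le C(x)(1+|v|^2),\qquad |\partial_vL^+|\le C(x)(1+|v|),\label{growth}\\
\big(\partial_vL^+(x,v_2)-\partial_vL^+(x,v_1)\big)[v_2-v_1]\ge\lambda(x)|v_2-v_1|^2.\label{convex}
\end{gather}
\end{assumption}

These are the first two assumptions of \cite{CCGP}, in the affine form of its Appendix A, and they hold throughout. We do not need the other two hypotheses made there, namely that $\sup_x L(x,0)<\infty$ and that $\int E$ is a $C^1$ functional.

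For $c\in\R$ set
\[
\bar L=L+\tfrac12N^2,\qquad R_c=L+\tfrac12(N-c)^2=\bar L-cN+\tfrac12c^2 .
\]
The functions $N$, $Q$, $d$ and $\bar L$ are invariant under $\psi$. Since $N(x,v+\tau K)=N(x,v)-\tau$, differentiation in $\tau$ gives $\bar L(x,v+\tau K)=\bar L(x,v)$.

\begin{remark}\label{local}
Let $U$ be a small hypersurface transversal to $K$, and pull back by the local diffeomorphism $U\times\R\ni(x,t)\mapsto\psi(t,x)$. Then $Q=\omega-\dd t$ for a one-form $\omega$ on $U$. With $w(x,v)=\omega(v)+d(x)$ and velocities $(v,\tau)$, we have
\begin{equation}\label{form}
L=\bar L(x,v)-\tfrac12\big(w(x,v)-\tau\big)^2,\qquad R_c=r_c(x,v)+c\tau,\qquad r_c:=\bar L-cw+\tfrac12c^2 .
\end{equation}
We have $\bar L=L^+-Q^2+\frac12N^2$, which equals $L^++\frac12d^2$ on $\ker Q$. Hence $\bar L$ and $r_c$ satisfy \eqref{growth} and \eqref{convex} on $TU$. In particular, over compact sets they are bounded below by $\lambda|v|^2-C$ for some constants $\lambda,C>0$.
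\end{remark}

\section{Variational setting}

A \emph{solution} is a curve $\ell\in H^1([0,T],M)$ that is critical, with fixed end points, for the action $\LL(\ell)=\int_0^TL(\ell,\dot\ell)\,\dd s$. For $z\in H^1([0,T],M)$ and $c\in\R$ put
\[
z^c(s)=\psi(\mu(s),z(s)),\qquad \mu(s)=\int_0^s\big(N(z,\dot z)-c\big).
\]
Then $N(z^c,\dot z^c)=c$ and $\bar L(z^c,\dot z^c)=\bar L(z,\dot z)$ almost everywhere.

\begin{lemma}\label{routh}
Every solution is of class $C^1$ and has constant Noether charge and energy. The curve $z^c$ is a solution if and only if $z$ is critical for $\int R_c$ with fixed end points. In that case the energy of $z^c$ equals the energy of $R_c$ along $z$.
\end{lemma}

\begin{proof}
The statements are local in $s$, so we use \eqref{form}. The Euler--Lagrange equation of $L$ for the variable $t$ says that $N=w-\dot t$ is constant. If the constant is $c$, the equation for $x$ is that of $r_c$. This is also the only equation of $R_c$, and $z$, $z^c$ have the same $x$-component. The equivalence follows.

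If $\bar E$ is the energy of $\bar L$, then $E=\bar E+Nd-\frac12N^2$, while $r_c$ and $R_c$ have energy $\bar E+cd-\frac12c^2$. These agree when $N=c$.

Along a critical curve of $r_c$ the momentum $\partial_vr_c$ is absolutely continuous. By \eqref{convex} the Legendre map is a homeomorphism, so $\dot x$ and $\dot t=w-c$ are continuous. Thus $(x,\partial_vr_c)$ is a $C^1$ solution of Hamilton's equations for the Legendre transform of $r_c$. This transform is a $C^1$ function, and so it is conserved.
\end{proof}

Fix $p\in M$ and a flow line $\gamma(t)=\psi(t,q)$ not containing $p$. Let $\Omega_{p,q}$ be the manifold of $H^1$ curves $[0,1]\to M$ from $p$ to $q$. By \eqref{growth}, the functionals
\[
\A(z)=\int_0^1\bar L(z,\dot z)\,\dd s,\qquad \W(z)=\int_0^1N(z,\dot z)\,\dd s
\]
are of class $C^1$ on $\Omega_{p,q}$. For $z\in\Omega_{p,q}$,
\begin{equation}\label{lift}
z^c(1)=\gamma\big(\W(z)-c\big),\qquad \LL(z^c)=\A(z)-\tfrac12c^2 .
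\end{equation}
We call $\W(z)-c$ the \emph{arrival time} of $z^c$. When it equals $t$, the action of $z^c$ is
\[
\HH_t(z):=\A(z)-\tfrac12\big(\W(z)-t\big)^2 .
\]
Conversely, a curve $\ell\colon[0,T]\to M$ from $p$ to $\gamma(t)$ with constant charge $c$ equals $z^c$ for the curve $z(s)=\psi(-ts/T,\ell(s))$, which ends at $q$.

\section{Two Fermat principles}

For $a\in\R$ define, on the open set $\{\A>a\}\subset\Omega_{p,q}$,
\[
c_\pm(z)=\mp\sqrt{2(\A(z)-a)},\qquad t^a_\pm(z)=\W(z)-c_\pm(z).
\]

\begin{theorem}\label{fermatA}
The solutions $[0,1]\to M$ from $p$ to $\gamma$ with action $a$ and non-zero Noether charge are exactly the curves $z^{c_\pm(z)}$, where $z$ is a critical point of $t^a_\pm$. The critical value is the arrival time.
\end{theorem}

\begin{proof}
By \eqref{lift}, $z^c$ has action $a$ and $c\ne0$ if and only if $\A(z)>a$ and $c=c_\pm(z)$. For this value of $c$,
\begin{equation}\label{dt}
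-c\,\dd t^a_\pm(z)=\dd\A(z)-c\,\dd\W(z),
\end{equation}
and the right-hand side is the differential of $\int R_c$. Apply Lemma~\ref{routh}.
\end{proof}

If $L$ is positively homogeneous of degree two, then $E=L$. In that case $t^\kappa_\pm$, restricted to curves of constant charge, is the arrival time of \cite{CCGP}.

Next, for $\kappa,c\in\R$ and $(z,T)\in\Omega_{p,q}\times(0,\infty)$, put $z_T(s)=z(s/T)$ and
\[
\B_{\kappa,c}(z,T)=\int_0^T\big(R_c(z_T,\dot z_T)+\kappa\big)\dd s=T\int_0^1\big(R_c(z,\dot z/T)+\kappa\big)\dd s .
\]
This is a $C^1$ functional, again by \eqref{growth}.

\begin{theorem}\label{fermatE}
The solutions from $p$ to $\gamma$ with energy $\kappa$ and Noether charge $c$, defined on any interval $[0,T]$, are exactly the curves $(z_T)^c$, where $(z,T)$ is a critical point of $\B_{\kappa,c}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{routh}, $\partial_z\B_{\kappa,c}=0$ means that $(z_T)^c$ is a solution. The derivative $\partial_T\B_{\kappa,c}$ is $\kappa$ minus the mean energy of $R_c$ along $z_T$. By the same lemma, it then vanishes if and only if the solution has energy $\kappa$.
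\end{proof}

\begin{remark}
If $c\ne0$ and $\ell=(z_T)^c$ has arrival time $t$, then $-\B_{\kappa,c}/c=t-c^{-1}\int_0^T(L(\ell,\dot\ell)+\kappa)\,\dd s$. The correction to $t$ vanishes on the light rays of a homogeneous Lagrangian.
\end{remark}

\section{Existence and multiplicity results}

In this section we assume pseudocoercivity, in the form used in \cite[Section 6]{CCGP}.

\begin{assumption}\label{a3}
For all $t,a\in\R$, every sequence of $H^1$ curves $[0,1]\to M$ from $p$ to $\gamma(t)$, each with constant Noether charge and with action at most $a$, has a uniformly convergent subsequence.
\end{assumption}

\subsection{Preliminary results}
The argument of the next lemma comes from \cite{GP} and \cite[Theorem 7.6]{CC}. We repeat it because the global bounds imposed in \cite{CC} are not assumed here.

\begin{lemma}\label{charge}
For fixed $t$ and $a$, the curves in Assumption~\ref{a3} lie in a compact set, and their charges and the $L^2$ norms of their velocities are bounded. In particular $\inf\HH_t>-\infty$.
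\end{lemma}

\begin{proof}
The first claim is immediate. Let $\ell_n$ be such curves, with charges $c_n$; we may assume that they converge uniformly. Write $v^h=v+Q(v)K\in\ker Q$. From $\int\bar L(\ell_n,\dot\ell_n)\le a+\frac12c_n^2$ and Remark~\ref{local} we get $\|\dot\ell_n^h\|_{L^2}\le C(1+|c_n|)$.

Let $\eps>0$. Each point $y$ has a neighbourhood carrying a bounded $C^1$ function $f$ with $\dd f(K)=-1$ and $\dd f_y=Q_y$. After shrinking it, $|Q(v)-\dd f(v)|\le\eps|v^h|$ there. Divide $[0,1]$ into finitely many intervals, each mapped into one such neighbourhood by all $\ell_n$ with $n$ large. Integrating $c_n=Q(\dot\ell_n)+d(\ell_n)$ gives
\[
|c_n|\le C_\eps+\eps C(1+|c_n|).
\]
So $c_n$ is bounded, and therefore so are $\|\dot\ell_n^h\|_{L^2}$ and $Q(\dot\ell_n)$.
\end{proof}

\begin{lemma}\label{split}
There is a $C^3$ splitting $M=S\times\R$ with $K=\partial_t$, $p=(x_0,0)$, $q=(x_1,0)$ and $x_0\ne x_1$.
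\end{lemma}

\begin{proof}
We show that the flow is a proper action. Otherwise there are convergent sequences $y_n$ and $\psi(t_n,y_n)$ with $|t_n|\to\infty$. Choose curves $\alpha_n\colon[0,\frac12]\to M$ from $p$ to $y_n$, and $\beta_n\colon[\frac12,1]\to M$ from $\psi(t_n,y_n)$ to $q$, with bounded speeds and inside a fixed compact set. Let $z_n\in\Omega_{p,q}$ be $\alpha_n$ followed by $s\mapsto\psi((2s-2)t_n,\beta_n(s))$. Then $\A(z_n)$ and $\W(z_n)+t_n$ are bounded, so $\HH_0(z_n)\to-\infty$. This contradicts Lemma~\ref{charge}.

A proper action of $\R$ is free. Hence $M$ is a principal $\R$-bundle over a manifold $S$ \cite{Pa}. Such a bundle has a section, which can be taken through $p$ and $q$.
\end{proof}

Give $S$ a compatible smooth structure and a complete Riemannian metric, and let $\Omega$ be the complete Hilbert manifold of $H^1$ curves in $S$ from $x_0$ to $x_1$. Formula \eqref{form} now holds globally. All our functionals, and the curves $z^c$, depend only on the projection of $z$ to $S$. So we regard the functionals as defined on $\Omega$. Call a subset of $\Omega$ \emph{bounded} if $\|\dot x\|_{L^2}$ is bounded on it. By Lemma~\ref{charge},
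\begin{equation}\label{coercive}
\text{every sublevel of every $\HH_t$ is bounded.}
\end{equation}

\begin{lemma}\label{PS}
Bounded subsets of $\Omega$ have finite Lusternik--Schnirelmann category in $\Omega$. If $(x_n)$ is bounded, $c_n\to c$, $T_n\to T>0$ and $\|\partial_x\B_{\kappa,c_n}(x_n,T_n)\|\to0$, then $(x_n)$ has a convergent subsequence.
\end{lemma}

\begin{proof}
We use the standard localization, as in \cite{AS}. A bounded set is uniformly precompact. So it is covered by finitely many exponential charts centred at smooth curves, with convex domains $\{\xi\in H^1_0:\|\xi\|_\infty<\rho\}$. This proves the first claim.

For the second, we may assume that the $x_n$ are represented in one chart by $\xi_n$, converging weakly and uniformly to some $\xi$ in its domain. The functionals become $\int_0^1\Lambda_n(s,\xi,\dot\xi)\,\dd s$, where the $\Lambda_n$ satisfy \eqref{growth} and \eqref{convex} uniformly. Test the differential with $\xi_n-\xi$. The term with $\partial_\xi\Lambda_n$ tends to zero, since $\partial_\xi\Lambda_n$ is bounded in $L^1$. Hence $\int\partial_{\dot\xi}\Lambda_n(s,\xi_n,\dot\xi_n)[\dot\xi_n-\dot\xi]\to0$. Also $\int\partial_{\dot\xi}\Lambda_n(s,\xi_n,\dot\xi)[\dot\xi_n-\dot\xi]\to0$, because the first factor converges in $L^2$. Subtracting and using \eqref{convex}, we get $\dot\xi_n\to\dot\xi$ in $L^2$.
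\end{proof}

We use two known facts.
\begin{itemize}
\item[(F1)] If $S$ (equivalently, $M$) is not contractible, then $\Omega$ contains compact sets of arbitrarily large category \cite{FH}.
\item[(F2)] Let $f$ be a $C^1$ function, bounded below, on a complete Hilbert manifold containing a compact set $Y$ of category at least $n$. If $f$ satisfies the Palais--Smale condition at all levels up to $\max_Yf$, then it has at least $n$ critical points \cite{Sz}.
\end{itemize}

\subsection{Prescribed action}

\begin{theorem}\label{exA}
Let Assumptions \ref{a1}--\ref{a3} hold, and let $a_0=\inf\A$, which is finite.
\begin{itemize}
\item[(a)] For every $a\le a_0$ there is a solution $[0,1]\to M$ from $p$ to $\gamma$ with action $a$. If $a<a_0$, then $t^a_+$ attains its minimum and $t^a_-$ its maximum.
\item[(b)] If $M$ is not contractible, then for every $a\in\R$ there are two sequences of such solutions, with arrival times tending to $+\infty$ and to $-\infty$.
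\end{itemize}
\end{theorem}

\begin{proof}
Since $\A\ge\HH_0$, the functional $\A$ is bounded below and has bounded sublevels. By Lemma~\ref{PS} it satisfies the Palais--Smale condition, so it has a minimizer $z$. Then $z^0$ is a solution with action $a_0$.

We treat $t_+^a$; the proof for $-t_-^a$ is the same. Extend it continuously to $\Omega$ by
\[
f=\W+\sqrt{2\max\{\A-a,0\}}.
\]
If $f(x)\le t$, then $\HH_t(x)\le a$. So the sublevels of $f$ are bounded by \eqref{coercive}, and $f$ is bounded below. The set $\{\A\le a\}$ is bounded, so the supremum $t_0$ of $f$ on it is less than $+\infty$; we put $t_0=-\infty$ if the set is empty. On $\{f>t_0\}$ the function $f=t^a_+$ is of class $C^1$. It satisfies the Palais--Smale condition at all levels above $t_0$, by \eqref{dt} and Lemma~\ref{PS}.

If $a<a_0$, then $t_0=-\infty$ and $f$ attains its minimum. With Theorem~\ref{fermatA}, this proves (a).

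For (b), suppose that $f$ has no critical value in $[t_1,\infty)$ for some $t_1>t_0$. A pseudo-gradient flow then deforms every compact set into $\{f\le t_1\}$, which has finite category by Lemma~\ref{PS}. This contradicts (F1).
\end{proof}

If $L$ is positively homogeneous of degree two, then $a_0>0$ and action equals energy. So Theorem~\ref{exA} contains \cite[Theorem 6.9]{CCGP}, where $\kappa\le0$. The range in (a) is optimal, as Minkowski space shows. In general, the energy and the action of a solution on $[0,1]$ differ by at most $\sup|E-L|$, which gives the following.

\begin{corollary}\label{approx}
Let Assumptions \ref{a1}--\ref{a3} hold, let $M$ be non-contractible, and suppose $\Delta=\sup_{TM}|E-L|<\infty$. For every $\kappa\in\R$, infinitely many solutions $[0,1]\to M$ from $p$ to $\gamma$ have energy in $[\kappa-\Delta,\kappa+\Delta]$.
\end{corollary}

\subsection{Prescribed energy on a free interval}

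\begin{theorem}\label{exE}
Let Assumptions \ref{a1}--\ref{a3} hold and let $\kappa\in\R$.
\begin{itemize}
\item[(a)] For every $c$ with $|c|$ large there is a solution from $p$ to $\gamma$ with energy $\kappa$ and charge $c$, defined on an interval $[0,T]$ with $T<1$.
\item[(b)] If $M$ is not contractible, the number of these solutions tends to infinity as $|c|\to\infty$.
\item[(c)] If $S$ is compact and $T$ is unrestricted, there are infinitely many for every $c$ with $|c|$ large.
\end{itemize}
\end{theorem}

\begin{proof}
Write $\B=\B_{\kappa,c}$ and $\beta(c)=\inf_\Omega\B(\cdot,1)$. For every $t\in\R$,
\begin{equation}\label{key}
\B(\cdot,1)=\HH_t+\tfrac12(\W-t-c)^2-ct+\kappa .
\end{equation}
Thus $\beta(c)\ge\inf\HH_t-ct+\kappa$. Since $t$ is arbitrary and $\inf\HH_t>-\infty$,
\begin{equation}\label{barrier}
\beta(c)/|c|\to+\infty\qquad\text{as }|c|\to\infty .
\end{equation}
On the other hand, for compact $Y\subset\Omega$, \eqref{growth} gives $\B(x,1/|c|)\le C_Y|c|$ for $x\in Y$ and $|c|\ge1$. So $\B<\beta(c)$ on $Y\times\{1/|c|\}$ when $|c|$ is large.

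Consider $\B$ on $\Omega\times(0,1)$, with a complete metric on the second factor. Given $(x,T)$, let $\hat x\in\Omega$ be $x_T$ followed by the constant curve at $x_1$. Then
\[
\beta(c)\le\B(\hat x,1)=\B(x,T)+(1-T)\big(r_c(x_1,0)+\kappa\big).
\]
Hence $\B$ is bounded below. On a sublevel $\{\B\le b\}$ with $b<\beta(c)$, the same inequality keeps $T$ away from $1$. It also bounds $\HH_0(\hat x)$, by \eqref{key}. By \eqref{coercive}, the quantity $\|\dot{\hat x}\|_{L^2}^2=\|\dot x\|_{L^2}^2/T$ is then bounded. So $x$ stays in a bounded set, and $T$ stays away from $0$ because $x_0\neq x_1$. Lemma~\ref{PS} now gives the Palais--Smale condition at all levels below $\beta(c)$. Parts (a) and (b) follow from (F2) and Theorem~\ref{fermatE}, with $Y$ a point or a set given by (F1).

Let $S$ be compact. Any two of its points are joined in time $1/|c|$ by a curve with $\int(r_c+\kappa)\le C|c|$. So any curve of duration $T_c=1-2/|c|$ can be completed to an element of $\Omega$ at a cost of at most $2C|c|$. By \eqref{barrier}, for large $|c|$ every curve of duration $T_c$ has $\int(r_c+\kappa)\ge1$. Moreover $r_c+\kappa\ge\lambda|v|^2-C_c$ on $TS$, with $\lambda,C_c>0$. For all $T>0$ it follows that
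\[
\B(x,T)\ge T/T_c-1-C_c,\qquad \B(x,T)\ge\lambda\|\dot x\|_{L^2}^2/T-C_cT .
\]
So on every sublevel of $\B$ in $\Omega\times(0,\infty)$, the curve $x$ stays in a bounded set and $T$ in a compact interval. A closed manifold of positive dimension is not contractible, and (c) follows from Lemma~\ref{PS}, (F1) and (F2).
\end{proof}

\section{Non-existence on a prescribed interval}

In both theorems of this section $M=S\times\R$, $K=\partial_t$, $p=(x_0,0)$ and $\gamma(t)=(x_1,t)$. The Lagrangians are smooth, with $d=0$ and $L(x,0)=0$, and $\int E$ is a $C^1$ functional. So \cite[Theorem 5.1]{CCGP} applies to them for all $\kappa\le0$.

\subsection{A gap in the set of energies}

\begin{theorem}\label{gap}
On the two-sphere $S$ there are a Riemannian metric $g$, a one-form $\omega$ with $|\omega|<1$, and points $x_0\ne x_1$ for which the following holds, with some constants $\nu,C,C_j>0$. For every $\delta\in(0,\nu]$ there is a smooth function $\Pi\colon TS\to\R$, vanishing near the zero section and with derivatives of order $j\geq0$ bounded by $C_j\delta/(1+|v|)$, such that
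\[
L=\tfrac12g(v,v)-\tfrac12\big(\omega(v)-\tau\big)^2+\Pi(x,v)
\]
has these properties:
\begin{itemize}
\item[(a)] $L$ satisfies Assumptions \ref{a1}--\ref{a3}, and $\sup|E-L|\le C\delta$;
\item[(b)] no solution $[0,1]\to M$ from $p$ to $\gamma$ has energy in $[-\nu\delta,\nu\delta]$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Construction.} Let $g=\dd r^2+\rho(r)^2\dd\phi^2$, $r\in[-5,5]$, be a smooth metric of revolution with $\rho=1$ on $[-3,3]$. Its poles are $x_0=\{r=-5\}$ and $x_1=\{r=5\}$. We call $\{|r|\le3\}$ the \emph{cylinder}, and the two remaining discs the \emph{caps}. Let $\omega=b(r)\,\dd\phi$, where $b$ is smooth, odd and supported in $(-3,3)$, with $|b|\le1/\sqrt2$ everywhere and $b=1/\sqrt2$ on $[1,2]$. For $k\ge0$ put
\[
\Lambda=\int_{-5}^5\frac{\dd r}{\sqrt{1-b^2}},\qquad c_k=(2k+1)\Lambda,\qquad \eps_k=\frac\delta{c_k},\qquad \lambda_k=\frac{2(k+1)}{c_k}\in\Big(\frac1\Lambda,\frac2\Lambda\Big].
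\]
Let $\chi\ge0$ be smooth and supported in $(1,2)$, with $\int\chi=1$. Let $\zeta$ be a smooth function on $\R^2$, supported in the unit disc and equal to $1$ on the disc of radius $\frac12$. Write covectors as $\eta=\eta_1\dd r+\eta_2\dd\phi$, set $\theta=\phi-r$, and define
\[
P_k=\eps_k\,\chi(r)\,\zeta\Big(\eta-\frac{c_k}{\sqrt2}(1,1)\Big)\Big[(\eta_1-\eta_2)\cos\theta+(\sqrt2\,\eta_2-c_k)\sin\theta+\frac{\eps_k\lambda_k}4\sin2\theta\Big].
\]
Let $\iota$ be the map of $T^*S$ induced by $\phi\mapsto-\phi$, and put
\[
P=\sum_{k\geq0}(P_k+P_k\circ\iota),\qquad h=\tfrac12|\eta|^2+P .
\]
The summands have disjoint supports, contained in $\{\eta_1>0\}$. The function $P$ and each of its derivatives are $O(\delta/(1+|\eta|))$. Here and below, implied constants do not depend on $k,\nu,\delta$ or on the solution considered, and $\nu$ is small.

The function $h$ is uniformly convex on the fibres. Let $\bar L$ be its Legendre transform and $\Pi=\bar L-\frac12|v|^2$. At $v=\eta+\partial_\eta P$ we have
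\[
\Pi=-P-\tfrac12|\partial_\eta P|^2,\qquad E-L=2P-\eta\cdot\partial_\eta P=O(\delta).
\]
This gives the bounds on $\Pi$ and $E-L$. Assumptions \ref{a1} and \ref{a2} hold, with $Q=\omega-\dd t$ and $L^+=\bar L+\frac12Q^2$. Assumption~\ref{a3} follows from
\[
\HH_t(x)\ge\tfrac12\|\dot x\|_{L^2}^2-C-\tfrac12\big(\|\dot x\|_{L^2}/\sqrt2+|t|\big)^2 .
\]

Suppose now that there is a solution on $[0,1]$ from $p$ to $\gamma$, with energy $\kappa$, $|\kappa|\le\nu\delta$, and charge $c$. The reflection $\phi\mapsto-\phi$ preserves $\bar L$ and reverses $\omega$, so we may assume $c\ge0$. By Lemma~\ref{routh}, the projection $x$ solves the equations of $\bar L-c\omega$. With $\eta=\partial_v\bar L$ and the angular momentum $J=\eta_2-cb(r)$, these give
\begin{equation}\label{eqs}
\dot x=\partial_\eta h,\qquad h=\kappa+\tfrac12c^2,\qquad \dot J=-\partial_\phi P,\qquad J(0)=J(1)=0 .
\end{equation}
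The last condition holds because $\partial_\phi$ vanishes at the poles.

\smallskip
\emph{Step 1: $c$ is close to some $c_k$.} We have $|\dot x|\le c+O(\sqrt\delta)$, and the poles are at distance $10$. So $c\ge9$. Put $\eps=\delta/c\le\nu$. Along the solution, $P$ and its first derivatives are $O(\eps)$. Hence
\[
m:=\max_{[0,1]}\Big(|J|+\frac{|\kappa|+|P|}c\Big)=O(\eps).
\]
On the cylinder, \eqref{eqs} gives
\begin{equation}\label{cyl}
\eta_2=cb+O(m),\qquad |\eta_1|=c\sqrt{1-b^2}+O(m),\qquad \dot r=\eta_1+\partial_{\eta_1}P .
\end{equation}
So the cylinder is always crossed monotonically.

In a cap, $x$ is a geodesic with speed $c+O(m)$, whose direction at entry is within $O(m/c)$ of a meridian. Meridians leave the cap transversally. By smooth dependence on initial data, $x$ leaves it after a length $4+O(m/c)$, with $\phi$ changed by $\pi+O(m/c)$ modulo $2\pi$. The initial and final arcs are meridians of length $2$.

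Thus, for some $k\ge0$, the curve crosses the cylinder $k+1$ times upwards and $k$ times downwards, and
\begin{equation}\label{time}
1=\sum_{\text{crossings}}\int_{-3}^3\frac{\dd r}{|\dot r|}+\frac{4(2k+1)}{c}\big(1+O(m/c)\big).
\end{equation}
By \eqref{cyl}, the right-hand side is $(c_k/c)(1+O(\eps/c))$. Therefore
\[
c=c_k+\eps y\quad\text{with }y=O(1),\qquad k=O(c).
\]

On the cylinder we also have $\dd\phi/\dd r=\pm b/\sqrt{1-b^2}+O(\eps/c)$, with the sign of $\dot r$. Since $b$ is odd, a full crossing changes $\phi$ by $O(\eps/c)$. Sum these errors over the $O(c)$ crossings and caps, and note that $b/\sqrt{1-b^2}=1$ on $[1,2]$. We find a number $\theta_0$ such that
\begin{equation}\label{phase}
\theta=\theta_0+O(\eps)\pmod{2\pi}\quad\text{during all upward passages through }1\le r\le2 .
\end{equation}

\smallskip
\emph{Step 2: the value of $y$.} For $1\le r\le2$ we now have $\eta=\frac{c_k}{\sqrt2}(\pm1,1)+O(\eps)$. On downward passages $P$ vanishes near the solution. On upward passages $P=P_k$ and $\zeta=1$ near the solution, and $\eps_k=\eps(1+O(\nu))$. It follows that $P$ and $\partial_\phi P$ are $O(\eps^2)$. So $J=O(\eps^2)$, and the estimate of $m$ improves to $m=O(\nu\eps)$.

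By \eqref{cyl} and \eqref{phase}, on upward passages through $1\le r\le 2$,
\begin{gather}
\eta_1-\eta_2=O(\nu\eps),\qquad \sqrt2\,\eta_2-c_k=\eps\big(y+O(\nu)\big),\label{fine}\\
\frac1{\dot r}=\frac{\sqrt2}c-\frac{2\eps}{c^2}\chi(r)\cos\theta_0+O\Big(\frac{\nu\eps}{c^2}\Big).\notag
\end{gather}
Elsewhere on the cylinder, $1/|\dot r|=1/(c\sqrt{1-b^2})+O(\nu\eps/c^2)$. So \eqref{time} becomes
\[
1=\frac{c_k}c-\frac{2(k+1)\eps}{c^2}\cos\theta_0+O\Big(\frac{\nu\eps}c\Big),\qquad\text{that is,}\qquad y=-\lambda_k\cos\theta_0+O(\nu).
\]

\smallskip
\emph{Step 3: the angular momentum increases.} By \eqref{phase}, \eqref{fine} and Step 2, on upward passages
\[
\dot J=-\eps^2\chi(r)\Big(y\cos\theta_0+\frac{\lambda_k}2\cos2\theta_0+O(\nu)\Big)=\eps^2\chi(r)\Big(\frac{\lambda_k}2+O(\nu)\Big),
\]
while $\dot J=0$ at all other times. Since $\lambda_k>1/\Lambda$, for $\nu$ small we get $J(1)>J(0)$. This contradicts \eqref{eqs}.
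\end{proof}

\begin{remark}
By (a) and (b), the interval in Corollary~\ref{approx} cannot be shortened by more than a constant factor. Replacing $(L,K)$ with $(\sigma^2L,K/\sigma)$ preserves the assumptions and multiplies all energies by $\sigma^2$. So any bounded set of energies can be omitted.
\end{remark}

\begin{remark}
For a linear charge, dimension three is the least possible. Indeed, let Assumptions \ref{a1}--\ref{a3} hold with $d=0$ and $\dim M=2$. Then $\W$ is locally constant on $\Omega$. So a minimizer of $\A$ gives a solution for every $c$, with energy $\bar E-\frac12c^2$. By convexity $\bar E\ge-\sup_x L(x,0)$, and every $\kappa\le-\sup_x L(x,0)$ is attained.
\end{remark}

\subsection{The Lorentz force equation}
The function $\Pi$ above is not polynomial in the velocities. We now show that a magnetic potential is enough to destroy all solutions of a given energy.

\begin{theorem}\label{lorentz}
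Let $S=\mathbb S^2\times(0,\infty)$, with the complete metric $g=y^{-2}(g_{\mathbb S^2}+\dd y^2)$, where $g_{\mathbb S^2}$ is the unit round metric. Fix $n\in\mathbb S^2$, and let $x_0=(n,1)$ and $x_1=(-n,1)$. For every $\kappa\le0$ there are smooth one-forms $\alpha,\omega$ on $S$, arbitrarily small in the Whitney $C^\infty$ topology, such that
\[
L=\tfrac12g(v,v)-\tfrac12\big(\omega(v)-\tau\big)^2+\alpha(v)
\]
satisfies Assumptions \ref{a1}--\ref{a3} and has no solution $[0,1]\to M$ from $p$ to $\gamma$ with energy $\kappa$.
\end{theorem}

For $\kappa=-\frac12$ the parameter is proper time. So no particle with the given charge-to-mass ratio that leaves $p$ meets $\gamma$ after exactly one unit of proper time.

\begin{proof}
We take $|\alpha|,|\omega|\le\frac12$. The assumptions then hold, the third one because
\[
\HH_t(x)\ge\tfrac12\|\dot x\|_{L^2}^2-\tfrac12\|\dot x\|_{L^2}-\tfrac12\big(\tfrac12\|\dot x\|_{L^2}+|t|\big)^2.
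\]
Consider the smooth functional
\[
\Phi(x,c,T)=\B_{0,c}(x,T)=\int_0^1\Big(\frac{|\dot x|^2}{2T}+(\alpha-c\omega)(\dot x)\Big)\dd s+\frac{Tc^2}2 .
\]
Call $(x,c)\in\Omega\times\R$ a \emph{trajectory} if $\partial_x\Phi=0$ and $\partial_T\Phi=-\kappa$ at $T=1$. By Theorem~\ref{fermatE}, we must exclude all trajectories. A trajectory has constant speed $\sqrt{c^2+2\kappa}$, which is at least $\operatorname{dist}(x_0,x_1)$. Hence its geodesic curvature is at most $C_\kappa(|\dd\alpha|+|\dd\omega|)$.

\smallskip
\emph{Step 1: the case $\alpha=\omega=0$.} A geodesic of $g$ is either vertical, or projects to a great circle with arc length $\sigma$ in such a way that $(\sigma,y)$ describes a semicircle of the hyperbolic half-plane. The geodesics from $x_0$ to $x_1$ form circles $\mathcal C_k\subset\Omega$, $k\ge0$, on which $\sigma$ runs from $0$ to $(2k+1)\pi$. Each circle is an orbit of the group $O(2)$ fixing the \emph{axis} $\{\pm n\}\times(0,\infty)$.

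Let $l_k$ be the length of the curves of $\mathcal C_k$, and let $y_k=\sqrt{1+(2k+1)^2\pi^2/4}$ be their maximal height. Put $y_{-1}=1$. The trajectories are $\mathcal C_k\times\{\pm c_k\}$, where $c_k=\sqrt{l_k^2-2\kappa}$. The hyperbolic plane has no conjugate points. So the only Jacobi fields vanishing at both ends are multiples of the rotation field, and $\mathcal C_k$ is a non-degenerate critical manifold.

Let $\Sigma_k\subset S$ be the surface swept out by $\mathcal C_k$. For fixed $k$, the sets $\Sigma_j\cap\{y\le y_k\}$ approach the axis as $j\to\infty$. Distinct semicircles meet at most once, so a curve of $\mathcal C_k$ meets each $\Sigma_j$, $j\ne k$, finitely many times. For the same reason, only finitely many orbits of $O(2)$ are met twice by such a curve.

We can therefore choose an $O(2)$-invariant open set $U_k$, with compact closure in $\{y_{k-1}<y<y_k\}$, such that:
\begin{itemize}
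\item $\overline U_k$ is disjoint from the axis and from $\Sigma_j$ for all $j\neq k$;
\item $U_k$ is a product in coordinates $(r,\phi,\eta)$, where $r$ is the polar angle, $\phi$ is the longitude, and $\eta$ is an invariant function with $\Sigma_k\cap U_k=\{\eta=0\}$;
\item each curve of $\mathcal C_k$ crosses $U_k$ exactly once.
\end{itemize}
We parametrize $\mathcal C_k$ by the longitude $\theta$ of this crossing.

\smallskip
\emph{Step 2: removing one pair of circles.} We claim that $\mathcal C_k\times\{\pm c_k\}$ has a neighbourhood $\mathcal V_k$, whose curves avoid $U_j$ for all $j>k$, with the following property. There are arbitrarily $C^\infty$-small pairs $(\alpha_k,\omega_k)$, supported in $U_k$, that have no trajectory in $\mathcal V_k$.

We use the Lyapunov--Schmidt reduction along a critical manifold (see, e.g., \cite{AM}). Take a small $O(2)$-equivariant tubular neighbourhood of $\mathcal C_k$. The Hessian of $\Phi$ is Fredholm and non-degenerate along its fibres. So, for $(c,T)$ near $(\pm c_k,1)$ and small $(\alpha,\omega)$, the restriction of $\Phi$ to the fibre over $\theta$ has a unique critical point, which depends smoothly on the data. Let $f(\theta,c,T)$ be the critical value. Trajectories near $\mathcal C_k\times\{\pm c_k\}$ correspond to the solutions of
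\begin{equation}\label{reduced}
\partial_\theta f(\theta,c,1)=0,\qquad \partial_Tf(\theta,c,1)=-\kappa .
\end{equation}
For $\alpha=\omega=0$ we have $f=l_k^2/(2T)+Tc^2/2$. We fix $\mathcal V_k$ so small that the reduction applies, with $|\partial_c\partial_Tf|\ge c_k/2$, for all small $(\alpha,\omega)$.

We first separate the two circles in space. Let $\omega_0$ be an $O(2)$-invariant one-form supported in $U_k$, with $\dd\omega_0\ne0$ somewhere on $\Sigma_k$. Take $(\alpha,\omega)=(0,\lambda\omega_0)$. By symmetry $f=f_0(c,T)$ does not depend on $\theta$, and the fibrewise critical points are critical points lying in meridian planes. They depend only on $\theta$ and $b=\lambda cT$. They cross $U_k$ along graphs
\[
\phi=\theta,\qquad \eta=Y(r,b),\qquad\text{with $Y$ smooth and } Y(r,0)=0 .
\]
Where $\dd\omega_0\ne0$, their geodesic curvature is of exact order $b$. So $\partial_bY(\cdot,0)$ is not identically zero, and we choose a compact interval $I$ on which it does not vanish. Fix a small $\lambda\ne0$. The trajectories in $\mathcal V_k$ now form two circles, whose charges have opposite signs. Over $I$ they lie on opposite sides of $\Sigma_k$.

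Consider one of these circles, with charge $c_*$. Let $\vartheta=\chi(r)\zeta(\eta)\,\dd r$, where $\chi$ has constant sign and is supported in $I$. The cut-off $\zeta$ is supported on the side of this circle and equals $1$ near its graph over $I$. Normalize $\chi$ so that, along the critical curves with $(c,T)$ near $(c_*,1)$,
\[
\int\vartheta=1,\qquad \int\eta\,\vartheta=\Theta(\lambda cT),\qquad\text{where }\Theta'\ne0 .
\]
The first variation of $f$ in the direction of a pair $(\alpha,\omega)$ is $\int(\alpha-c\omega)$ along these curves. For the pairs $(\vartheta,0)$, $(0,-\vartheta)$ and $(\eta\vartheta,0)$ it equals $1$, $c$ and $\Theta(\lambda cT)$. These three functions have linearly independent $1$-jets at $(c_*,1)$. Combining the three pairs, with coefficients depending on $\phi$, we obtain a pair $\pi_1$ whose first variation is
\[
f_1=(c-c_*)\sin\theta+(T-1)\cos\theta+O\big((c-c_*)^2+(T-1)^2\big).
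\]
For a smooth function $\Gamma$ on the circle, the pair $\pi_2=(\Gamma(\phi)\vartheta,0)$ has first variation $\Gamma(\theta)$. Add $\eps\pi_1+\eps^2\pi_2$ to $(0,\lambda\omega_0)$. Then, together with derivatives,
\[
f=f_0+\eps f_1+\eps^2\big(G(\theta,c,T)+\Gamma(\theta)\big)+O(\eps^3),
\]
where $G$ does not depend on $\Gamma$. Put $D=\partial_c\partial_Tf_0(c_*,1)\neq0$ and choose
\[
\Gamma(\theta)=\frac{\sin2\theta}{4D}-G(\theta,c_*,1).
\]
The second equation in \eqref{reduced} gives $c-c_*=-\eps\cos\theta/D+O(\eps^2)$. Hence
\[
\partial_\theta f=\eps(c-c_*)\cos\theta+\eps^2\frac{\cos2\theta}{2D}+O(\eps^3)=-\frac{\eps^2}{2D}+O(\eps^3),
\]
which is non-zero for small $\eps\ne0$.

Make this modification for both circles. For small $\eps$, a trajectory in $\mathcal V_k$ is $O(\eps)$-close to one of them. It then misses the support of the modification made for the other. So there is no such trajectory, and the claim is proved.

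\smallskip
\emph{Step 3: no new trajectories appear.} We claim that for each $k$ there is $e_k>0$ with the following property. If $\alpha,\omega$ are supported in $\{y>1\}$ and $|\dd\alpha|+|\dd\omega|\le e_k$, then every trajectory that meets $U_k$ belongs to $\mathcal V_k$.

The height has no interior local minimum along a non-constant geodesic, so trajectories stay in $\{y\ge1\}$. If the claim fails, there are trajectories outside $\mathcal V_k$ that meet $U_k$ and whose geodesic curvatures tend to zero uniformly. Parametrize them by arc length from a point of $U_k$. A subsequence converges in $C^1_{\rm loc}$ to a geodesic in $\{y\ge1\}$ that meets $\overline U_k$. This geodesic is defined on a closed interval, and any finite end is at $x_0$ or $x_1$.

The only geodesic rays that stay in $\{y\ge1\}$ go vertically upwards. So if the interval were unbounded, the geodesic would be a vertical ray from $x_0$ or $x_1$. It would then lie on the axis and miss $\overline U_k$. Hence the limit joins $x_0$ to $x_1$, and it belongs to $\mathcal C_k$ because it meets $\overline U_k$. The lengths converge to $l_k$, so $|c|\to c_k$. The trajectories eventually lie in $\mathcal V_k$, a contradiction.

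\smallskip
\emph{Conclusion.} Choose $(\alpha_k,\omega_k)$ as in Step 2, with $|\dd\alpha_k|+|\dd\omega_k|\le\min_{i\le k}e_i$, and let $(\alpha,\omega)=\sum_k(\alpha_k,\omega_k)$. The supports are compact, disjoint and locally finite. So the sum is smooth and can be made as small as we wish.

A trajectory meeting no $U_j$ would be a geodesic from $x_0$ to $x_1$, and every such geodesic meets some $U_j$. Given a trajectory, let then $k$ be the least index such that it meets $U_k$. It is also a trajectory for $\sum_{j\ge k}(\alpha_j,\omega_j)$, so it lies in $\mathcal V_k$ by Step 3. It therefore avoids $U_j$ for $j>k$, and is a trajectory for $(\alpha_k,\omega_k)$. This contradicts Step 2.
\end{proof}

\begin{remark}
If the charge is affine and $d$ is unbounded, non-existence is easier to obtain and needs no topology. On $M=\R^2$ take
\[
L=\tfrac12(\dot y^2-\dot t^2)+d(y)\dot t,\qquad d(y)=y+y^3,\qquad p=(0,0),\qquad \gamma=\{y=1\}.
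\]
Given $y\in\Omega$, define $\bar y$ by $d(\bar y)=\int_0^1 d(y)\,\dd s$. Then
\[
\HH_t=\tfrac12\|\dot y\|_{L^2}^2+\tfrac12\|d(y)-d(\bar y)\|_{L^2}^2+t\,d(\bar y)-\tfrac12t^2 .
\]
The curve passes through $0$ and $\bar y$, so $\int|\dot y|\,|d(y)-d(\bar y)|\,\dd s\ge\frac34\bar y^4$. Hence $\HH_t\ge\frac14\|\dot y\|_{L^2}^2-C_t$, and Assumption~\ref{a3} holds.

A solution with energy $-m^2/2$, $m>0$, satisfies $\dot y^2=(d-c)^2-m^2$ and $\ddot y=(d-c)d'$. So $d-c$ has a constant sign, and $y$ is convex or concave. Let $y_*$ be the point where $d-c=\pm m$, with that sign. The curve consists of at most two monotone arcs, on which $|y-y_*|\le1+|y_*|$ and
\[
\dot y^2\ge2m|d(y)-d(y_*)|\ge2m\big(1+\tfrac34y_*^2\big)|y-y_*| .
\]
Its duration is therefore at most $4/\sqrt m$. So no solution on $[0,1]$ has energy below $-128$.

We do not know whether existence on a prescribed interval can fail when $M$ is contractible and the charge is linear.
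\end{remark}

\end{document}
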